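\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\vGa}{{\vec{\Gamma}}}
\newcommand{\vUp}{{\vec{\Upsilon}}}
\newcommand{\vc}{{\vec{c}}}
\newcommand{\hbeta}{\hat{\beta}}
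\newcommand{\hga}{\hat{\gamma}}
\newcommand{\bpsi}{\bar{\psi}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\mov}{\mathrm{mov}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Open Covers and the Localization Formula for Stacky GKM Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stacky GKM graph records how a torus acts along the orbits of dimension at most one in a smooth Deligne-Mumford stack. Liu and Sheshmani expressed the equivariant orbifold Gromov-Witten invariants of such a graph as sums of Hurwitz-Hodge integrals. We give a simpler proof of their formula, in its full generality, by covering a torus fixed curve with open sets instead of separating it at its nodes.
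\begin{enumerate}
\item[(i)] The open sets vary independently, so each fixed locus is finitely covered by a product.
\item[(ii)] One Mayer-Vietoris sequence and a count of monomials give the vertex, flag and edge factors together, and show that the fixed locus is unobstructed.
\end{enumerate}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

\subsubsection{The localization formula}
Let a torus act on a smooth variety with finitely many orbits of dimension at most one. A fixed stable map then consists of contracted curves joined by covers of orbit closures, and localization \cite{Ko, GP} turns each Gromov-Witten (GW) invariant into a finite sum over graphs. This sum was worked out for GKM manifolds in \cite{LS17}, for one-dimensional toric stacks by Johnson \cite{Jo}, and for smooth toric Deligne-Mumford (DM) stacks by Liu \cite{Liu}. The general formula is due to Liu and Sheshmani \cite[Theorem 6.9]{LS}. Their target is the formal stack of an abstract stacky GKM graph. It may be non-compact, and its stabilizers, including the generic one, may be non-abelian.

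\subsubsection{Cutting at the nodes}
These derivations, like the recent account for manifolds in \cite[Section 3]{Ir}, separate a fixed curve at its nodes. For a stack this is expensive, because the nodes carry stack structure. In \cite[Section 6]{LS} the pieces are reassembled by a fiber product over rigidified inertia stacks. The cohomology of the pulled back tangent bundle is computed separately at the nodes, on the contracted curves, and on the remaining components, which are footballs. The last computation rests on a formula from \cite{Liu} for equivariant line bundles on orbifold curves.

\subsubsection{Cutting along the edges}
We cut where the curve is a copy of $\bC^*$ and has no stack structure. This draws on three earlier ideas. Maulik, Nekrasov, Okounkov and Pandharipande \cite[Section 4]{MNOP} compute virtual tangent spaces in Donaldson-Thomas theory from the \v{C}ech complex of the toric charts. Diaconescu and Florea \cite{DF} and Ross \cite{Ro} halve the edges of localization graphs for toric Calabi-Yau threefolds and orbifolds, and match the resulting disc contributions with the known edge factor. Jarvis, Kaufmann and Kimura \cite{JKK} glue admissible covers by choosing points over the markings. Our contribution is to combine these ideas into a derivation of the formula of Liu and Sheshmani.

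\subsection{Summary of results}
We work over $\bC$. Sections \ref{sec:target} and \ref{sec:GW} recall the definitions and the general facts that we use. No lemma of \cite{LS} or \cite{Liu} is assumed.

\subsubsection{Stars}
The preimages of the affine charts of the target cover a fixed curve. Their connected components, which we call stars, overlap in disjoint copies of $\bC^*$. Each star is the quotient of an ordinary nodal curve by a finite group, and any choice of stars can be glued. In Section \ref{sec:fixed} this replaces the fiber product by a product, and the multiplicities become cardinalities of finite sets.

\subsubsection{The virtual normal bundle}
On the nodal curve covering a star, the pulled back tangent bundle is trivial. Its cohomology on the whole curve therefore reduces to asking which Laurent monomials vanish at the two ends of $\bC^*$ (Proposition \ref{prop:map}). The same count covers stable and unstable vertices, tangent and normal directions, and degrees of either sign. It needs no cohomology formula on footballs, no orbifold Riemann-Roch theorem, and no global presentation of an orbit closure. It also shows that the fixed locus is unobstructed, so we never have to identify its tangent bundle.

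\subsubsection{The formula}
The deformations of the domain are treated in the standard way. The formula of Liu and Sheshmani is then obtained as Theorem \ref{thm:main}, for every abstract stacky GKM graph, in all genera, and with arbitrary descendant insertions.

\section{Formal smooth GKM stacks}\label{sec:target}

Let $T$ be an algebraic torus and let $Q_T$ be the fraction field of $H^*(\cB T;\bQ)$. We pass to a finite cover of $T$ whenever a rational weight has to be made integral. This affects neither fixed loci nor rational equivariant cohomology.

Fix an abstract stacky GKM graph $\vUp$. It is finite and $r$-valent, and each edge is either a ray or a compact edge joining two distinct vertices. Write $E_\si$ for the set of edges at a vertex $\si$. Let $\cX$ be the associated formal smooth GKM stack, and let $\cX^1$ be its 1-skeleton, which is its reduced substack. We need only the following parts of the definition \cite[Section 4]{LS}.

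\begin{enumerate}
\item[(X1)] (charts) Each vertex $\si$ carries a finite group $G_\si$ and a representation $W_\si=\bigoplus_{\ep\in E_\si}W_{\ep,\si}$ of $G_\si\times T$. The summand $W_{\ep,\si}$ is a line with character $\phi_{\ep,\si}:G_\si\to\bC^*$ and $T$-weight $\bw_{\ep,\si}$. The weights at $\si$ are nonzero and pairwise linearly independent. Let $Y_\si\subset W_\si$ be the union of these lines. The stacks $\cY_\si=[Y_\si/G_\si]$ form an open cover of $\cX^1$, and $T\cX|_{\cY_\si}$ is the bundle associated with $W_\si$.

\item[(X2)] (orbits) The punctured axis $\fo_\ep=[(W_{\ep,\si}\setminus 0)/G_\si]$ is a gerbe over $\bC^*$ with group $G_\ep=\ker\phi_{\ep,\si}$. Put $r_{\ep,\si}=[G_\si:G_\ep]$. If $\ep$ joins $\si$ to $\si'$, the two axes labelled $\ep$ are glued along $\fo_\ep$ into a curve $\fl_\ep$ with coarse space $\bP^1$. The charts have no other overlaps.

\item[(X3)] (connection) For such an edge, $T\cX|_{\fl_\ep}$ is a sum of equivariant line bundles $L_1,\dots,L_r$. We can write $E_\si=\{\ep_i\}$ and $E_{\si'}=\{\ep'_i\}$, with $\ep_r=\ep'_r=\ep$, so that $L_i$ is associated with $W_{\ep_i,\si}$ in one chart and with $W_{\ep'_i,\si'}$ in the other. For some $a_i\in\bQ$,
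\[
\bw_{\ep'_i,\si'}=\bw_{\ep_i,\si}-a_i\uu,\qquad\text{where}\quad \uu=r_{\ep,\si}\bw_{\ep,\si}=-r_{\ep,\si'}\bw_{\ep,\si'}.
\]
\end{enumerate}

An effective class $\hbeta$ is a combination of compact edges with coefficients in $\bZ_{\geq0}$. The state space $\cH_\vUp=\bigoplus_\si H^*_{\mathrm{CR},T}([W_\si/G_\si];Q_T)$ has a $Q_T$-basis consisting of the units of the twisted sectors. These are indexed by the pairs $(\si,c)$ with $c$ a conjugacy class of $G_\si$. We write $\hga(\si,c)$ for the coordinates of $\hga\in\cH_\vUp$.

\section{Orbifold Gromov-Witten theory}\label{sec:GW}

\subsection{Twisted curves and $G$-curves}\label{sec:Gcurves}
Let $G$ be a finite group. For $k\in G$, write $|k|$ for its order and $C_G(k)$ for its centralizer. By a \emph{$G$-curve} we mean a nodal curve $U$, possibly disconnected or non-compact, with a $G$-action and finitely many marked orbits of smooth points. The action must be free away from the nodes and the marked orbits. It must also be \emph{balanced}: the stabilizer of a node preserves both branches and acts on their tangent lines by inverse characters. The \emph{monodromy} at a smooth point $p$ is the generator $k$ of its stabilizer that acts on $T_pU$ by $e^{2\pi\sqrt{-1}/|k|}$. The monodromy at $gp$ is then $gkg^{-1}$.

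Pulling back the torsor $Y\to[Y/G]$ identifies representable maps from open parts of twisted curves to $[Y/G]$ with equivariant maps from $G$-curves $U$ to $Y$. The twisted curve is $[U/G]$. This is an equivalence of groupoids and holds in families. In particular, for $2g-2+n>0$, the stack $\cK_{g,\vc}(\cB G)$ of twisted stable maps to $\cB G$ with monodromy classes $\vc=(c_1,\dots,c_n)$ parametrizes compact $G$-curves with these monodromies whose quotient is a stable $n$-pointed curve of genus $g$. It is a smooth proper DM stack of pure dimension $3g-3+n$, possibly empty \cite[Section 3 and Theorem 4.3.2]{ACV}.

For a character $\phi$ of $G$, the Hurwitz-Hodge bundle $\bE_\phi$ is dual to the bundle with fibers $(H^1(U,\cO)\otimes\phi)^G$. Its rank is locally constant. Put
\[
\Lambda^\vee_\phi(w)=\sum_i(-1)^ic_i(\bE_\phi)\,w^{\rank\bE_\phi-i}.
\]

\subsection{Obstruction theory}\label{sec:obs}
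Let $\cK_{g,n}(\cX,\hbeta)$ be the stack of twisted stable maps $f:\cC\to\cX$ in the sense of \cite{AGV}. Let $D\subset\cC$ be the divisor of markings, and let $\pi$ be the projection from the universal curve. The virtual tangent bundle is
\begin{equation}\label{eq:Tvir}
T^\vir=R\pi_*f^*T\cX-R\pi_*R\mathcal{H}om(\Omega_\pi(D),\cO),
\end{equation}
and the obstruction space at $f$ is a quotient of $H^1(\cC,f^*T\cX)$.

Let $\cF$ be the $T$-fixed substack. The fixed part of the obstruction theory is a perfect obstruction theory on $\cF$, and $N^\vir$ denotes the moving part of $T^\vir|_\cF$ \cite{GP}; see \cite{AKLPR} for fixed loci in DM stacks. If all obstruction spaces of a perfect obstruction theory vanish, then the stack is smooth and its virtual class is its fundamental class \cite[Proposition 5.5]{BF}.

\subsection{Formal equivariant orbifold GW invariants}
For $\hga_j\in\cH_\vUp$ and $m_j\in\bZ_{\geq0}$, the invariants are defined by
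\begin{equation}\label{eq:def}
\langle\bar\ep_{m_1}(\hga_1),\dots,\bar\ep_{m_n}(\hga_n)\rangle^{\vUp}_{g,\hbeta}
=\int_{[\cF]^\vir}\frac{\prod_{j=1}^n\ev_j^*\hga_j\cdot\bpsi_j^{m_j}}{e_T(N^\vir)}.
\end{equation}
Here $\bpsi_j$ is the equivariant cotangent class of the coarse curve. The class $\ev_j^*\hga_j$ equals $\hga_j(\si,c)$ on the locus where the $j$-th marking lies over $\si$ with monodromy class $c$.

In \cite{LS} the marked gerbes are given sections. Forgetting the sections is \'etale of degree $1/(r_1\cdots r_n)$, where $r_j$ is the order of the $j$-th marking, and the weighted class $[\,\cdot\,]^w$ used there is $r_1\cdots r_n$ times the virtual class. Thus \eqref{eq:def} is the invariant of \cite[Section 5.10]{LS}. For the same reason, our integrals over $\cK_{g,\vc}(\cB G)$ are their integrals over $[\overline{\mathcal M}_{g,\vc}(\cB G)]^w$.

\section{Torus fixed points and stars}\label{sec:fixed}

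\subsection{Coverings of a one-dimensional orbit}\label{sec:arms}
Choose an initial end for each compact edge $\ep$. By (X2), the group $H_\ep=\pi_1(\fo_\ep)$ is an extension of $\pi_1(\bC^*)=\bZ$ by $G_\ep$. We let a positive loop about the initial end have degree $1\in\bZ$.

Connected finite coverings of $\fo_\ep$ correspond to conjugacy classes of subgroups of finite index in $H_\ep$. A covering is a scheme exactly when the subgroup meets $G_\ep$ trivially, that is, when it is generated by an element $\ga$ of degree $d>0$. The covering $O_\ga$ is then a copy of $\bC^*$, of degree $d$ over the coarse orbit. Conjugation preserves degree, so the normalizer of $\langle\ga\rangle$ is its centralizer, and the deck group is
\[
\Aut(O_\ga)=C_{H_\ep}(\ga)/\langle\ga\rangle .
\]

Let $\si$ be either end of $\ep$, and let $x$ be a coordinate on $O_\ga\cong\bC^*$ that tends to $0$ at $\si$. The chart $\cY_\si$ gives a $G_\si$-torsor over $O_\ga$. Let $k\in G_\si$ be its monodromy about $x=0$. Up to conjugacy, $k$ is the image of $\ga$ if $\si$ is the initial end, and of $\ga^{-1}$ otherwise. The torsor is the locus $z\neq0$ in the \emph{arm}
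\[
A=G_\si\times_{\langle k\rangle}\bC,\qquad k\cdot z=e^{2\pi\sqrt{-1}/|k|}z,\qquad x=z^{|k|}.
\]
So an arm is a disjoint union of affine lines, whose origins form one $G_\si$-orbit.

On the line $\{1\}\times\bC$, the equivariant map from the torsor to $W_{\ep,\si}$ is a constant multiple of $x^{d/r_{\ep,\si}}$, which is a positive integral power of $z$. The map therefore extends to $A$ and sends the origins to $0$. It is $T$-equivariant when $T$ scales each line with weight $\om/|k|$, where
\[
\om=r_{\ep,\si}\bw_{\ep,\si}/d .
\]

\subsection{Decorated graphs}
A \emph{decorated graph} $\vGa$ is a finite connected graph with the following data.
\begin{enumerate}
\item (vertices) Each vertex $v$ has a genus $g_v\geq0$ and a label $\si_v$, which is a vertex of $\vUp$. Put $G_v=G_{\si_v}$.
\item (edges) Each edge $e$, with ends $v$ and $v'$, has a label $\ep_e$, which is a compact edge joining $\si_v$ to $\si_{v'}$. It also has a conjugacy class $[\ga_e]$ in $H_{\ep_e}$ of degree $d_e>0$.
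\item (markings) Each $j\in\{1,\dots,n\}$ is placed at a vertex $v$ and has a conjugacy class $c_j$ in $G_v$.
\end{enumerate}
Fix a covering $O_e=O_{\ga_e}$ for each edge. For each flag $(e,v)$, Section \ref{sec:arms} gives an arm $A_{e,v}$, an element $k_{e,v}\in G_v$ of order $r_{e,v}$, and a weight $\om_{e,v}$. Let $E_v$ and $S_v$ be the sets of edges and markings at $v$, and put
\[
\vc_v=\big(([k_{e,v}^{-1}])_{e\in E_v},(c_j)_{j\in S_v}\big),\qquad \cK_v=\cK_{g_v,\vc_v}(\cB G_v).
\]
A vertex is \emph{stable} if $2g_v-2+|E_v|+|S_v|>0$. Any other vertex is required to have genus $0$ and to be
\begin{itemize}
\item \emph{free}: $E_v=\{e\}$, $S_v=\emptyset$ and $k_{e,v}=1$; or
\item \emph{marked}: $E_v=\{e\}$, $S_v=\{j\}$ and $c_j=[k_{e,v}]$; or
\item \emph{nodal}: $E_v=\{e,e'\}$, $S_v=\emptyset$ and $[k_{e',v}]=[k_{e,v}^{-1}]$.
\end{itemize}
Let $G_{g,n}(\vUp,\hbeta)$ be the finite set of isomorphism classes of decorated graphs with $b_1(\vGa)+\sum g_v=g$ and $\sum d_e\ep_e=\hbeta$.

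\subsection{Stars}
To attach the arm $A_{e,v}$ to an orbit of smooth points of a $G_v$-curve, we choose the point that is glued to the origin of $\{1\}\times\bC$. Equivariance determines the rest. We obtain balanced nodes exactly when this point has monodromy $k_{e,v}^{-1}$. If the orbit has monodromy class $[k_{e,v}^{-1}]$, then $C_{G_v}(k_{e,v})$ permutes such points transitively, with stabilizer $\langle k_{e,v}\rangle$. The number of attachments is therefore
\[
\nu_{e,v}=|C_{G_v}(k_{e,v})|/r_{e,v}.
\]

\begin{definition}
A \emph{star} at $v$ is a $G_v$-curve $U_v$ made of the arms $A_{e,v}$, $e\in E_v$, and a compact \emph{core} $Z_v$, as follows. If $v$ is stable, $Z_v$ is a member of $\cK_v$, and $A_{e,v}$ is attached to the orbit labelled $e$. If $v$ is unstable, $U_v$ is its single arm, or its two arms attached to each other at their origins. In this case $Z_v$ is the orbit of origins, marked if $S_v\neq\emptyset$. Isomorphisms of stars must be the identity on the arms.
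\end{definition}

Let $\cS_v$ be the stack of stars at $v$. For stable $v$ it is a finite \'etale cover of $\cK_v$ of degree $\prod_{e\in E_v}\nu_{e,v}$, because the marked orbits are finite \'etale over $\cK_v$. For nodal $v$ it consists of $\nu_{e,v}$ points, and otherwise it is one point.

The torus acts on a star by scaling the arms and fixing the core. There is a $(G_v\times T)$-equivariant map $U_v\to Y_{\si_v}$, given on the arms by Section \ref{sec:arms} and equal to $0$ on the core. In $\cU_v=[U_v/G_v]$, the complement of the core is $\bigsqcup_{e\in E_v}O_e$.

Now choose a star at every vertex and glue the $\cU_v$ along the open sets $O_e$. There are no triple overlaps, so there is no cocycle condition. The two $T$-actions on $O_e$ agree, since both lift the action of a connected group on $\fo_{\ep_e}$. We obtain an equivariant family of twisted stable maps, and hence a morphism
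\[
\gl_\vGa:\ \cS_\vGa=\prod_v\cS_v\longrightarrow\cF .
\]

\begin{lemma}\label{lem:fixed}
Each point of $\cF$ lies in the image of $\gl_\vGa$ for exactly one $\vGa\in G_{g,n}(\vUp,\hbeta)$. The fiber over it is a set with $|\Aut(\vGa)|\prod_e|\Aut(O_e)|$ elements.
\end{lemma}

\begin{proof}
Let $f:\cC\to\cX$ be fixed. It factors through $\cX^1$. On coarse spaces, the images of the nodes, markings, contracted components and ramification points form a finite $T$-invariant set, so they are fixed points. Hence $f^{-1}(\fo_\ep)$ is a scheme and a finite covering of $\fo_\ep$. It is empty if $\ep$ is a ray, because $\cC$ is proper.

Define a graph whose edges are the connected components of the $f^{-1}(\fo_\ep)$ and whose vertices are those of the $f^{-1}(\cY_\si)$, with incidence given by inclusion. Each edge is isomorphic to some $O_\ga$. Its closure in $\cC$ is smooth, since its two ends lie over different fixed points. Over either chart, this closure is therefore the quotient of the corresponding arm.

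In each vertex, the part lying over the fixed point is connected. It is either a curve, which is stable because $f$ is stable, or a single point, which is an unmarked smooth point, a marking or a node. So $f$ determines a decorated graph $\vGa_f$.

Choose an isomorphism $\vGa\cong\vGa_f$ and, for each $e$, an isomorphism of $O_e$ with the corresponding covering. The latter extend uniquely to the arms. By Section \ref{sec:Gcurves}, these choices present $f$ as a gluing of stars, uniquely up to unique isomorphism. Conversely, such a presentation determines the choices. Counting the choices proves the lemma.
\end{proof}

\section{Virtual localization}\label{sec:loc}

Fix $\vGa$. We compute the moving parts of the two terms of \eqref{eq:Tvir} on $\cS_\vGa$.

\subsection{Deformation of the map}
We first recall the factors that appear in \cite{LS}. For a vertex $v$ with label $\si$, let $\widehat G_v\subset G_v$ be the stabilizer of a connected component of $Z_v$, and put
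\begin{equation}\label{eq:hv}
\bh(v)=\frac{\prod_{\ep\in E_\si}\Lambda^\vee_{\phi_{\ep,\si}}(\bw_{\ep,\si})}{\prod_{\ep\in E_\si,\ \widehat G_v\subset G_\ep}\bw_{\ep,\si}},
\qquad
\bh(e,v)=\prod_{\ep\in E_\si,\ \phi_{\ep,\si}(k_{e,v})=1}\bw_{\ep,\si}.
\end{equation}
The denominator of $\bh(v)$ is locally constant on $\cK_v$. If $v$ is unstable, then $Z_v=G_v/\langle k_{e,v}\rangle$ and $\Lambda^\vee=1$. So \eqref{eq:hv} gives $\bh(v)=1/\bh(e,v)$, which is the convention of \cite{LS}.

Let $e$ be an edge with ends $v,v'$, whose labels are $\ep$ and $\si,\si'$. In the notation of (X3), put $d=d_e$, $\bw_i=\bw_{\ep_i,\si}$ and $\om=\uu/d=\om_{e,v}=-\om_{e,v'}$. Define $\alpha_i\in[0,1)$ by $\phi_{\ep_i,\si}(k_{e,v})=e^{2\pi\sqrt{-1}\alpha_i}$. With $p=\lfloor d/r_{\ep,\si}\rfloor$ and $p'=\lfloor d/r_{\ep,\si'}\rfloor$, put
\begin{equation}\label{eq:he}
\bh(e)=\frac{\om^{-p}}{p!}\,\frac{(-\om)^{-p'}}{p'!}\prod_{i=1}^{r-1}\mathbf b_i,\qquad
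\mathbf b_i=\begin{cases}
\displaystyle\prod_{j=0}^{\lfloor da_i-\alpha_i\rfloor}\big(\bw_i-(j+\alpha_i)\om\big)^{-1},&a_i\geq0,\\[3ex]
\displaystyle\prod_{j=1}^{\lceil\alpha_i-da_i-1\rceil}\big(\bw_i+(j-\alpha_i)\om\big),&a_i<0.
\end{cases}
\end{equation}

\begin{proposition}\label{prop:map}
At every point of $\cS_\vGa$, the fixed part of $H^1(\cC,f^*T\cX)$ is zero. Moreover,
\[
\frac{1}{e_T\big((R\pi_*f^*T\cX)^\mov\big)}=\prod_v\bh(v)\prod_{(e,v)}\bh(e,v)\prod_e\bh(e).
\]
\end{proposition}

\begin{proof}
The cover of $\cC$ by the $\cU_v$ gives a Mayer-Vietoris sequence with coefficients in $f^*T\cX$:
\begin{equation}\label{eq:MV}
0\to H^0(\cC)\to\bigoplus_vH^0(\cU_v)\xrightarrow{\ \delta\ }\bigoplus_eH^0(O_e)\to H^1(\cC)\to\bigoplus_vH^1(\cU_v)\to0 .
\end{equation}
By (X1), $H^q(\cU_v)=(H^q(U_v,\cO)\otimes W_{\si_v})^{G_v}$. Collapsing the arms is an affine retraction $U_v\to Z_v$. It splits $\cO_{U_v}$ into $\cO_{Z_v}$ and, for each arm, the functions on that arm which vanish at the origins. Hence
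\[
H^0(\cU_v)=V^0_v\oplus\bigoplus_{e\in E_v}P_{e,v},\qquad H^1(\cU_v)=V^1_v,\qquad\text{where } V^q_v=(H^q(Z_v,\cO)\otimes W_{\si_v})^{G_v},
\]
and $P_{e,v}\subset H^0(O_e)$ is the space of $G_v$-equivariant maps $A_{e,v}\to W_{\si_v}$ that vanish at the origins. All weight spaces are finite-dimensional, as the monomial bases below show. So, weight by weight,
\begin{equation}\label{eq:K}
-R\pi_*f^*T\cX=\sum_v\big(V^1_v-V^0_v\big)+\sum_e\big(H^0(O_e)-P_{e,v}-P_{e,v'}\big).
\end{equation}
The cover and the retractions exist over all of $\cS_\vGa$. Thus \eqref{eq:K} holds in its $K$-theory, and the edge terms are constant bundles.

\emph{Cores.} Let $\si=\si_v$. The part of $V_v^q$ coming from $W_{\ep,\si}$ has weight $\bw_{\ep,\si}\neq0$. For $q=1$ it is $\bE^\vee_{\phi_{\ep,\si}}$ by definition. For $q=0$ it is a line if $\phi_{\ep,\si}$ is trivial on $\widehat G_v$, and zero otherwise. The underlying line bundle is torsion, because $\phi_{\ep,\si}$ has finite order. Hence $e_T(V_v^1-V_v^0)=\bh(v)$.

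\emph{Edges.} A section of $f^*L_i$ over $O_e$ is a Laurent polynomial $F(z)$ satisfying $F(k_{e,v}\cdot z)=e^{2\pi\sqrt{-1}\alpha_i}F(z)$. These sections have a basis of monomials
\[
x^s=z^{r_{e,v}s},\qquad s\in\alpha_i+\bZ,\qquad\text{of weight }\ \bw_i-s\om .
\]
The weights are distinct, so the chart at $v'$ gives the same basis up to scalars. By (X3), the exponent $s'$ in that chart satisfies $\bw_i-s\om=\bw_i-a_i\uu+s'\om$, so $s'=da_i-s$. The monomial lies in $P_{e,v}$ exactly when $s>0$, and in $P_{e,v'}$ exactly when $s'>0$. Its multiplicity in \eqref{eq:K} is therefore
\[
1-\one_{s>0}-\one_{s'>0}\ =\ \one_{s=0}+\one_{s'=0}+\big(\one_{da_i<s<0}-\one_{0\leq s\leq da_i}\big).
\]
The exponent $s=0$ occurs exactly when $\alpha_i=0$, and has weight $\bw_i$. So the first term gives $\bh(e,v)$, and likewise the second gives $\bh(e,v')$.

For $i<r$ no weight vanishes, since $\bw_i$ and $\om$ are independent. The bracket then gives $\mathbf b_i$, on writing $s=\alpha_i+j$ if $a_i\geq0$ and $s=\alpha_i-j$ if $a_i<0$.

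For $i=r$, one of the monomials is the map $x^{d/r_{\ep,\si}}$ of Section \ref{sec:arms}, which has weight $0$. So the weights are $j\om$ for $j\in\bZ$, with $s=d/r_{\ep,\si}-j$ and $s'=d/r_{\ep,\si'}+j$. The bracket is $-1$ for $-p'\leq j\leq p$ and is $0$ otherwise. Omitting $j=0$, we get the first two factors of $\bh(e)$. This proves the formula.

Finally, the only monomial of weight $0$ in $H^0(O_e)$ has $s>0$, so it lies in $P_{e,v}$. Thus $\delta$ is surjective in weight $0$. Since $V_v^1$ has no fixed part, \eqref{eq:MV} shows that $H^1(\cC)$ has none.
\end{proof}

\subsection{Deformation of the domain}
The \emph{smoothing line} of a node of $\cC$ is the tensor product of the tangent lines of its two branches. If $v$ is not free, let $N_v$ be the sum of the smoothing lines of those nodes of $\cU_v$ that lie on an arm. If $v$ is free, let $N_v$ be minus a constant line of weight $\om_{e,v}$.

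At a node on $A_{e,v}$, the $r_{e,v}$-th power of the tangent line to either branch is the tangent line to the coarse branch. Therefore
\begin{equation}\label{eq:Nv}
\frac1{e_T(N_v)}=\ \prod_{e\in E_v}\frac{r_{e,v}}{\om_{e,v}-\bpsi_{e,v}},\qquad \om_{e,v},\qquad 1,\qquad\frac{r_{e,v}}{\om_{e,v}+\om_{e',v}}
\end{equation}
for $v$ stable, free, marked and nodal, respectively. Here $\bpsi_{e,v}$ is the cotangent class on $\cK_v$ at the marking labelled $e$. We have $\om_{e,v}+\om_{e',v}\neq0$, because both terms are positive multiples of weights of $W_{\si_v}$.

\begin{lemma}\label{lem:domain}
The moving part of $-R\pi_*R\mathcal Hom(\Omega_\pi(D),\cO)$ on $\cS_\vGa$ is $\sum_vN_v$.
\end{lemma}

\begin{proof}
The sheaf $\Theta=\mathcal Hom(\Omega_\cC(D),\cO)$ consists of the vector fields on the normalization of $\cC$ that vanish over the nodes and markings. We have $\Ext^0(\Omega_\cC(D),\cO)=H^0(\Theta)$, while $\Ext^1(\Omega_\cC(D),\cO)$ is an extension of the sum of all smoothing lines by $H^1(\Theta)$. The components of the cores and the nodes internal to them contribute only weight $0$.

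On $O_e$ the vector fields have the basis $x^{j+1}\partial_x$, $j\in\bZ$, of weights $-j\om_{e,v}$. Such a field extends to a section of $\Theta$ at the end $v$ exactly when $j\geq0$, or when $j=-1$ and $v$ is free. The same holds at $v'$ with $-j$ in place of $j$. So the closure of $O_e$ contributes nothing to $H^1(\Theta)$, and contributes one line of weight $\om_{e,v}$ to the moving part of $H^0(\Theta)$ for each free end $v$.

Thus the natural maps from $\Ext^1$ to the smoothing lines on the arms, and from $\Ext^0$ to the tangent lines at the free ends, are isomorphisms on moving parts. These maps are defined over $\cS_\vGa$, which proves the lemma.
\end{proof}

\subsection{Contribution from each star}
As in \cite{LS}, integrals over $\cK_v$ for unstable $v$ are defined by linearity and the rules
\begin{equation}\label{eq:conv}
\begin{gathered}
\int_{\cK_{0,([1])}(\cB G)}\frac1{w-\bpsi_1}=\frac w{|G|},\qquad
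\int_{\cK_{0,([k^{-1}],[k])}(\cB G)}\frac{\bpsi_2^m}{w-\bpsi_1}=\frac{(-w)^m}{|C_G(k)|},\\
\int_{\cK_{0,([k^{-1}],[k])}(\cB G)}\frac1{(w-\bpsi_1)(w'-\bpsi_2)}=\frac1{|C_G(k)|\,(w+w')}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:star}
For every vertex $v$,
\[
\int_{\cS_v}\frac{\bh(v)\prod_{j\in S_v}\bpsi_j^{m_j}}{e_T(N_v)}
=\prod_{e\in E_v}|C_{G_v}(k_{e,v})|\int_{\cK_v}\frac{\bh(v)\prod_{j\in S_v}\bpsi_j^{m_j}}{\prod_{e\in E_v}(\om_{e,v}-\bpsi_{e,v})}.
\]
\end{lemma}

\begin{proof}
We use \eqref{eq:Nv} and $\nu_{e,v}r_{e,v}=|C_{G_v}(k_{e,v})|$. If $v$ is stable, the integrand is pulled back along $\cS_v\to\cK_v$, which has degree $\prod_e\nu_{e,v}$, and the claim follows. If $v$ is unstable, then $\bh(v)$ is a scalar, and $\bpsi_j=-\om_{e,v}$ at a marked vertex. In the free, marked and nodal cases, both sides equal $\bh(v)$ times
\[
\om_{e,v},\qquad(-\om_{e,v})^{m_j},\qquad\frac{|C_{G_v}(k_{e,v})|}{\om_{e,v}+\om_{e',v}},
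\]
respectively.
\end{proof}

\subsection{Sum over graphs}
Put
\[
w_{e,v}=\frac{\om_{e,v}}{r_{e,v}}=\frac{r_{\ep_e,\si_v}\bw_{\ep_e,\si_v}}{r_{e,v}\,d_e},\qquad
c_\vGa=\frac1{|\Aut(\vGa)|\prod_e|C_{H_{\ep_e}}(\ga_e)/\langle\ga_e\rangle|}\prod_{(e,v)}\frac{|C_{G_v}(k_{e,v})|}{r_{e,v}}.
\]

\begin{theorem}[{Liu-Sheshmani \cite[Theorem 6.9]{LS}}]\label{thm:main}
Let $\vUp$ be an abstract stacky GKM graph and let $\hbeta$ be an effective class. For all $g,n,m_1,\dots,m_n\geq0$ and $\hga_1,\dots,\hga_n\in\cH_\vUp$,
\begin{multline*}
\langle\bar\ep_{m_1}(\hga_1),\dots,\bar\ep_{m_n}(\hga_n)\rangle^{\vUp}_{g,\hbeta}\\
=\sum_{\vGa\in G_{g,n}(\vUp,\hbeta)}c_\vGa\prod_e\bh(e)\prod_{(e,v)}\bh(e,v)\prod_v\int_{\cK_v}
\frac{\bh(v)\prod_{j\in S_v}\hga_j(\si_v,c_j)\,\bpsi_j^{m_j}}{\prod_{e\in E_v}\big(w_{e,v}-\bpsi_{e,v}/r_{e,v}\big)}.
\end{multline*}
The factors $\bh$ are given by \eqref{eq:hv} and \eqref{eq:he}, and the integrals at unstable vertices by \eqref{eq:conv}.
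\end{theorem}

\begin{proof}
By Lemma \ref{lem:fixed} and Proposition \ref{prop:map}, the fixed part of $H^1(\cC,f^*T\cX)$ vanishes at every point of $\cF$. By Section \ref{sec:obs}, $\cF$ is smooth and $[\cF]^\vir=[\cF]$.

Each $\cS_\vGa$ is smooth, proper and of pure dimension. By Lemma \ref{lem:fixed}, the maps $\gl_\vGa$ are finite, and their images partition $\cF$ into finitely many closed, hence open, substacks. In characteristic zero the degree of such a map onto its image is the number of points in a general fiber. Hence
\[
[\cF]^\vir=\sum_\vGa\frac{(\gl_\vGa)_*[\cS_\vGa]}{|\Aut(\vGa)|\prod_e|\Aut(O_e)|}.
\]
By Proposition \ref{prop:map} and Lemma \ref{lem:domain}, the integrand of \eqref{eq:def} pulls back to
\[
\prod_e\bh(e)\prod_{(e,v)}\bh(e,v)\prod_v\frac{\bh(v)\prod_{j\in S_v}\hga_j(\si_v,c_j)\,\bpsi_j^{m_j}}{e_T(N_v)}
\]
on $\cS_\vGa=\prod_v\cS_v$. Integrate each factor by Lemma \ref{lem:star}, and write $\om_{e,v}-\bpsi_{e,v}=r_{e,v}(w_{e,v}-\bpsi_{e,v}/r_{e,v})$.
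\end{proof}

\begin{remark}[comparison of notation]
Graphs with $\cK_v=\emptyset$ at a stable vertex contribute zero, and are left out of the index set in \cite{LS}. The final display of \cite{LS} prints the index set as $G_{g,\vec i}(\cX,\beta)$ and the vertex spaces as $\overline{\mathcal M}_{g,\vec i_v}(\cB G_v)$. We read these as $G_{g,n}(\vUp,\hbeta)$ and $\overline{\mathcal M}_{g_v,\vc_v}(\cB G_v)$, following the formulas that precede it. Our $k_{e,v}$ is the element described through the tangent line of the domain in \cite[Section 6.3]{LS}. That description forces the inverse $\ga^{-1}$ at the second end of an edge in Section \ref{sec:arms}.
\end{remark}

\begin{remark}[smooth GKM stacks]
The proof involves only the 1-skeleton and the restriction of $T\cX$ to it. A fixed map to a smooth GKM stack also lands in the 1-skeleton, since its image is an invariant curve or point. So the proof applies unchanged to a smooth GKM stack with the description (X1)--(X3). The sum then runs over all $\hbeta$ that map to the given curve class.
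\end{remark}

\begin{remark}[the connection]
Each of the three characters in the edge term of \eqref{eq:K} can be read off in a single chart. Hence the product $\bh(e)\bh(e,v)\bh(e,v')$ does not depend on the matching $\ep_i\leftrightarrow\ep'_i$ in (X3). For GKM manifolds this independence is due to Holmes and Muratore \cite[Theorem 3.5]{HM}.
\end{remark}

\end{document}
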